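\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\TS}{T\mathbb{S}^{n-1}}
\newcommand{\wh}{\widehat}
\newcommand{\vp}{\varphi}
\newcommand{\I}{\mathrm{i}}
\newcommand{\sol}{\mathrm{sol}}

\title[Range characterization by averaging]{The range of the ray transform on Sobolev spaces of symmetric tensor fields: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem, formulated by Krishnan and Sharafutdinov, that the John equations characterize the range of the ray transform on the spaces $H^{(r,s)}_t$ of solenoidal symmetric $m$-tensor fields on $\Rb^n$, $n\ge3$. A solution of the equations that is orthogonal to the range is cut off in frequency and averaged over rotations and dilations. The average lies in the range and is still orthogonal to it, so it vanishes. The argument is the same for all orders $r$ and does not use the range theorem for the Schwartz space.
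\end{abstract}

\maketitle

\section{Introduction}

The ray transform $I$ assigns to a symmetric $m$-tensor field on $\Rb^n$ its integrals along straight lines. For $m=0,1,2$ it models the measurements of X-ray, Doppler and linearized travel time tomography; see \cite{ShBook} for the general theory. When $n\ge3$, lines depend on more parameters than points do, and the data must satisfy compatibility conditions. To characterize the range is to find all of them.

On the Schwartz space the conditions are differential equations. They were discovered by John \cite{J} for functions on $\Rb^3$; see \cite{Go,He} for functions in higher dimensions. For tensor fields, Sharafutdinov \cite[Theorem 2.10.1]{ShBook} obtained a system of order $2(m+1)$, also named after John.

On Sobolev spaces one starts from the Reshetnyak formulas \cite{Sh17,KS1}, according to which $I$ is an isometry on certain Hilbert spaces $H^{(r,s)}_t$ of solenoidal fields. Here $s$ is the usual order of smoothness, $t$ controls low frequencies, and $r$ counts angular derivatives. Sharafutdinov \cite{Sh21} showed that, for functions, the John equations in the sense of distributions describe the range on Sobolev spaces. The corresponding statement for all $m$ and $r$ is the main theorem of Krishnan and Sharafutdinov \cite{KS2}, and it is the subject of this paper.

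In \cite{KS2}, necessity is deduced from the Schwartz space theorem, after the John operators have been rewritten in intrinsic form. For sufficiency, the equations are solved in a class of homogeneous distributions on an auxiliary hypersurface. Integral formulas for tensors and the positivity of a quadratic form from \cite[Section 2.15]{ShBook} then settle the case $r=0$. The case $r>0$ is reduced to this one by the decomposition \cite[(3.19)]{KS2}, which is orthogonal for the scalar product of order zero. That step needs a further argument, because the space of order $r$ is not complete for this product. The journal article \cite{KS3} is described in \cite{AKS} as treating the spaces $H^s_t$, that is, the case $r=0$.

Our proof uses neither the Schwartz space theorem, nor the structure of distributional solutions, nor the tensor formulas, and it makes no reduction in $r$. We solve the John equations only for smooth functions, where the matter comes down to Euler's identity. Symmetry does the rest. On the Fourier side, rotations and dilations act transitively on the set of nonzero frequencies and orthogonal directions, and they preserve both the equations and the differential operator that defines the norm. Averaging over them makes a solution smooth without destroying its orthogonality to the smooth solutions. As a by-product, the restriction $t>-(n-1)/2$ of \cite{KS2} is relaxed to $t>-n/2$, and no parity assumption on the data is needed.

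Several ingredients are borrowed. The plan of showing that the closed range has no orthogonal complement, and the observation that the transformed John equations express polynomial dependence on the direction, are in \cite{KS2}, which builds on \cite{Sh21}. In particular, Lemma \ref{L3.1} is a smooth version of \cite[Lemmas 4.1 and 4.2]{KS2}; we prove it in full. Data whose Fourier transform vanishes near the origin are a standard tool, used for instance in \cite{AKS}. Smoothing by integration over a Lie group is G\aa rding's device \cite{Ga}. It has been applied to the kernel of the Funk transform on distributions, see \cite{HI}, and group invariance underlies Gonzalez's proof \cite{Go} of the scalar Schwartz space theorem. What we add is the use of this averaging in the Sobolev range problem, in the form of Lemma \ref{L3.3}.

In two dimensions there are no John equations, and Agrawal, Krishnan and Sharafutdinov \cite{AKS} proved that parity is the only condition on the range in their scale of Sobolev spaces. We comment on this case at the end of the paper.

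\section{Preliminaries and the main theorem}

We keep the notation of \cite{KS2} where possible. Apart from general analysis, four published facts are used: the slice theorem \eqref{2.1}, the commutation rules \eqref{2.3}, the positivity of the operator $\Delta_\xi$, and the isometry \eqref{2.7}, which defines the operator under study. None of them involves the John equations.

\subsection{The ray transform and the slice theorem}
Oriented lines are labelled by the points of
\[
\TS=\{(x,\xi)\in\Rb^n\times\Rb^n\mid |\xi|=1,\ \langle x,\xi\rangle=0\}.
\]
This manifold carries the measure $d\mu=dx\,d\xi$, where $dx$ is Lebesgue measure on $\xi^\perp$. We write $\Sc(\TS)$ for its Schwartz space and $\Sc'(\TS)$ for the dual space, and we identify functions with distributions by means of $d\mu$. Let $S^m\Rb^n$ be the space of complex symmetric $m$-tensors. For $f\in\Sc(\Rb^n;S^m\Rb^n)$, the ray transform $If\in\Sc(\TS)$ is
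\[
If(x,\xi)=\int_{\Rb}\langle f(x+\tau\xi),\xi^m\rangle\,d\tau,
\qquad \langle f,\xi^m\rangle=f_{i_1\dots i_m}\xi^{i_1}\cdots\xi^{i_m}.
\]
Repeated indices are summed, and upper and lower indices have the same meaning. The field $f$ is \emph{solenoidal} if $\partial f_{pi_2\dots i_m}/\partial x^p=0$ or, equivalently, $y^p\wh f_{pi_2\dots i_m}(y)=0$; there is no condition when $m=0$. Such fields form the space $\Sc_\sol(\Rb^n;S^m\Rb^n)$. Here and below,
\[
\wh f(y)=(2\pi)^{-\frac n2}\int_{\Rb^n}e^{-\I\langle y,x\rangle}f(x)\,dx,\qquad
\wh\vp(y,\xi)=(2\pi)^{-\frac{n-1}2}\int_{\xi^\perp}e^{-\I\langle y,x\rangle}\vp(x,\xi)\,dx.
\]
The second transform is an automorphism of $\Sc(\TS)$ and of $\Sc'(\TS)$. The two are linked by the slice theorem \cite[Section 2.1]{ShBook}:
\begin{equation}\label{2.1}
\wh{If}(y,\xi)=\sqrt{2\pi}\,\langle\wh f(y),\xi^m\rangle\qquad\big((y,\xi)\in\TS\big).
\end{equation}

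\subsection{The vector fields $X_i$, $\Xi_i$ and the John operators}
The vector fields
\begin{equation}\label{2.2}
X_i=\frac{\partial}{\partial x^i}-\xi_i\xi^p\frac{\partial}{\partial x^p},\qquad
\Xi_i=\frac{\partial}{\partial\xi^i}-x_i\xi^p\frac{\partial}{\partial x^p}-\xi_i\xi^p\frac{\partial}{\partial\xi^p}
\end{equation}
are tangent to $\TS$ and act continuously on $\Sc(\TS)$ and $\Sc'(\TS)$. On the Fourier side we use the same formulas with $y$ in place of $x$. By \cite[Lemma 4.4]{KMSS},
\begin{equation}\label{2.3}
\wh{X_i\vp}=\I\,y_i\wh\vp,\qquad \wh{\Xi_i\vp}=\Xi_i\wh\vp
\end{equation}
for Schwartz functions, and hence by continuity for tempered distributions. The intrinsic John operators are $\Jc_{ij}=X_i\Xi_j-X_j\Xi_i$. We abbreviate
\[
\Jc^{(k)}_{ij}=\Jc_{ij}-k(\xi_iX_j-\xi_jX_i)\qquad(k=0,1,\dots,m).
\]

\subsection{The Sobolev spaces}
Fix an integer $r\ge0$ and real numbers $s$ and $t>-n/2$. Put
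\[
w(y)=\frac{\Gamma\big(\frac{n-1}2\big)}{4\pi^{(n+1)/2}}\,|y|^{2t+1}(1+|y|^2)^{s-t},\qquad
\Delta_\xi=-\sum_{i=1}^n\Xi_i^2,\qquad P=(1+\Delta_\xi)^r.
\]
On $\Sc(\TS)$, the operator $\Delta_\xi$ is symmetric and non-negative with respect to the scalar products of both $L^2(d\mu)$ and $L^2(w\,d\mu)$; in fact $\Delta_\xi=\sum_i\Xi_i^*\Xi_i$ \cite[Section 3]{KS1}. Its powers are therefore non-negative too, so that for $v\in\Sc(\TS)$
\begin{align}
\int v\,\overline{Pv}\,d\mu&\ge\int|v|^2\,d\mu,\label{2.4}\\
\int v\,\overline{Pv}\,w\,d\mu&\ge\int|v|^2\,w\,d\mu.\label{2.5}
\end{align}
The space $H=H^{(r,s+1/2)}_{t+1/2}(\TS)$ is the completion of $\Sc(\TS)$ for the scalar product
\begin{equation}\label{2.6}
(\vp,\psi)_H=\int\wh\vp\;\overline{P\wh\psi}\;w\,d\mu.
\end{equation}
By \eqref{2.3}, this agrees with the definition in \cite{KS1,KS2}. The additional subscript $\pi(m)$ denotes the closure in $H$ of the Schwartz functions with $\vp(x,-\xi)=(-1)^m\vp(x,\xi)$.

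The space $H^{(r,s)}_{t,\sol}(\Rb^n;S^m\Rb^n)$ is the completion of $\Sc_\sol(\Rb^n;S^m\Rb^n)$ for a norm that satisfies the Reshetnyak formula $\|f\|=\|If\|_H$ \cite[Section 5]{KS1}. Thus the ray transform extends to an isometric embedding
\begin{equation}\label{2.7}
I:H^{(r,s)}_{t,\sol}(\Rb^n;S^m\Rb^n)\longrightarrow H^{(r,s+1/2)}_{t+1/2,\pi(m)}(\TS)\subset H,
\end{equation}
whose range is the closure of $I\big(\Sc_\sol(\Rb^n;S^m\Rb^n)\big)$ in $H$.

As in \cite{KS2}, we must first check that elements of $H$ can be differentiated.

\begin{proposition}\label{P2.1}
The Fourier transform extends to a bounded injective operator $H\to L^2(w\,d\mu)$, and \eqref{2.6} holds for all $\vp\in H$ and $\psi\in\Sc(\TS)$. If $t<(n-2)/2$, then the identity map of $\Sc(\TS)$ extends to a continuous embedding $H\subset\Sc'(\TS)$.
\end{proposition}

\begin{proof}
The extension exists by \eqref{2.5}, and \eqref{2.6} persists by continuity in $\vp$. If $\wh\vp=0$, then $\vp$ is orthogonal to the dense subspace $\Sc(\TS)$ by \eqref{2.6}, so $\vp=0$. If $t<(n-2)/2$, then $1/w$ is locally integrable on $\TS$ and grows at most polynomially at infinity. Hence $L^2(w\,d\mu)$ embeds continuously in $\Sc'(\TS)$ by the Cauchy--Schwarz inequality. It remains to apply the inverse Fourier transform.
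\end{proof}

\begin{theorem}[Main theorem]\label{Th2.2}
Let $n\ge3$, $m\ge0$ and $r\ge0$ be integers, let $s\in\Rb$, and let $-n/2<t<(n-2)/2$. An element $\vp\in H^{(r,s+1/2)}_{t+1/2}(\TS)$ lies in the range of the operator \eqref{2.7} if and only if the John equations
\begin{equation}\label{2.8}
\Jc^{(0)}_{i_1j_1}\Jc^{(1)}_{i_2j_2}\cdots\Jc^{(m)}_{i_{m+1}j_{m+1}}\vp=0
\qquad(1\le i_1,j_1,\dots,i_{m+1},j_{m+1}\le n)
\end{equation}
hold in the sense of distributions.
\end{theorem}

The main theorem of \cite{KS2} is the case in which $t>-(n-1)/2$ and $\vp$ is assumed to lie in $H^{(r,s+1/2)}_{t+1/2,\pi(m)}(\TS)$.

\section{Smooth solutions of the John equations and the range characterization}

We first pass to the Fourier side. For a real skew-symmetric $n\times n$ matrix $A$, set
\[
L_k(A)=(Ay)^j(\Xi_j+k\xi_j).
\]
By \eqref{2.3}, the Fourier transform turns $\Jc^{(k)}_{ij}$ into
\[
\I\,\big(y_i(\Xi_j+k\xi_j)-y_j(\Xi_i+k\xi_i)\big).
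\]
This is $\I L_k(A)$ with $Ay=y_ie_j-y_je_i$, where $e_1,\dots,e_n$ is the standard basis. These matrices span all skew-symmetric ones. Therefore \eqref{2.8} is equivalent to the following system for $v=\wh\vp$:
\begin{equation}\label{3.1}
L_0(A_0)L_1(A_1)\cdots L_m(A_m)\,v=0\quad\text{for all skew-symmetric }A_0,\dots,A_m.
\end{equation}
We study it on the open set
\[
M=\{(y,\xi)\in\TS\mid y\ne0\},
\]
which is dense and has full measure. Throughout, $n\ge3$.

\begin{lemma}\label{L3.1}
A function $v\in C^\infty(M)$ satisfies \eqref{3.1} if and only if, for every $y\neq0$, the function
\[
V_y(\eta)=|\eta|^m\,v\big(y,\eta/|\eta|\big)\qquad(0\ne\eta\in y^\perp)
\]
is the restriction of a homogeneous polynomial of degree $m$ on $y^\perp$.
\end{lemma}

\begin{proof}
Fix $y\ne0$ and let $b=Ay$. Since $\langle b,y\rangle=0$, formula \eqref{2.2} gives
\[
L_k(A)=\big(b-\langle b,\xi\rangle\xi\big)^p\frac{\partial}{\partial\xi^p}+k\langle b,\xi\rangle .
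\]
This operator differentiates only along the sphere $S_y=\Sb^{n-1}\cap y^\perp$. If a function $W\in C^\infty(y^\perp\setminus\{0\})$ is positively homogeneous of degree $k$, then the two terms containing $\langle b,\xi\rangle$ cancel by Euler's identity, and
\[
L_k(A)\big(W|_{S_y}\big)=(\partial_bW)|_{S_y},
\]
where $\partial_b$ is the derivative along $b$. The function $\partial_bW$ is positively homogeneous of degree $k-1$. We may thus apply this identity with $k=m,m-1,\dots,0$ in turn, and obtain
\[
\big(L_0(A_0)\cdots L_m(A_m)v\big)(y,\cdot)=\big(\partial_{A_0y}\cdots\partial_{A_my}V_y\big)\big|_{S_y}.
\]
Every vector of $y^\perp$ has the form $Ay$. By homogeneity, \eqref{3.1} therefore says that all derivatives of order $m+1$ of each $V_y$ vanish on $y^\perp\setminus\{0\}$. This set is connected because $n\ge3$, so the condition holds exactly when $V_y$ is a polynomial. Such a polynomial is homogeneous of degree $m$ by the definition of $V_y$.
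\end{proof}

Let $\Nc$ be the space of solutions of \eqref{3.1} that belong to $C_c^\infty(M)$. Extended by zero, they are Schwartz functions on $\TS$.

\begin{lemma}\label{L3.2}
Every $v\in\Nc$ equals $\wh{If}$ for some $f\in\Sc_\sol(\Rb^n;S^m\Rb^n)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L3.1}, for each $y\ne0$ there is a unique $\Phi(y)\in S^m\Rb^n$ with
\[
\langle\Phi(y),\eta^m\rangle=V_y\Big(\eta-\frac{\langle\eta,y\rangle}{|y|^2}\,y\Big)\qquad(\eta\in\Rb^n).
\]
The right-hand side does not change when a multiple of $y$ is added to $\eta$, so $y^p\Phi_{pi_2\dots i_m}(y)=0$. It is smooth in $(y,\eta)$ wherever $y$ and $\eta$ are linearly independent. Differentiating it there $m$ times in $\eta$, we see that $\Phi$ is smooth on $\Rb^n\setminus\{0\}$. Moreover, $\Phi(y)=0$ for small and for large $|y|$. Hence $\wh f=\Phi/\sqrt{2\pi}$ defines a solenoidal Schwartz field $f$, and $\wh{If}=v$ by \eqref{2.1}.
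\end{proof}

\begin{lemma}[Main lemma]\label{L3.3}
Let $u$ be an integrable function with compact support in $M$. Suppose that
\begin{enumerate}
\item[(i)] $u$ satisfies \eqref{3.1} on $M$ in the sense of distributions;
\item[(ii)] $\int u\,\overline{Pv}\,d\mu=0$ for every $v\in\Nc$.
\end{enumerate}
Then $u=0$ almost everywhere.
\end{lemma}

For smooth $u$ this is immediate: take $v=u$ and use \eqref{2.4}. Section 4 reduces the general case to the smooth one. First we derive the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{Th2.2}]
Let $R$ be the range of \eqref{2.7}, and let $K$ be the space of all $\vp\in H$ satisfying \eqref{2.8}. Both are closed in $H$, the latter by Proposition \ref{P2.1}.

\emph{Necessity.} For $f\in\Sc_\sol(\Rb^n;S^m\Rb^n)$, the smooth function $\wh{If}$ satisfies \eqref{3.1} on $M$ by \eqref{2.1} and Lemma \ref{L3.1}, and hence on $\TS$ by continuity. Thus $If\in K$. Passing to the closure, we get $R\subset K$.

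\emph{Sufficiency.} Let $\vp\in K$ be orthogonal to $R$ in the Hilbert space $H$. We have to show that $\vp=0$. Since
\[
\Xi_i|y|^2=-2y_i\langle\xi,y\rangle=0,
\]
multiplication by a smooth function of $|y|$ commutes on $M$ with $P$ and with every $L_k(A)$. Let $\chi=\chi(|y|)$, where $\chi\in C_c^\infty(0,\infty)$ is real, and put
\[
u=\chi\,w\,\wh\vp .
\]
This function is integrable, has compact support in $M$, and satisfies (i). If $v\in\Nc$, then $\chi v\in\Nc$, so Lemma \ref{L3.2} gives $\chi v=\wh{If}$ with $f\in\Sc_\sol(\Rb^n;S^m\Rb^n)$. By \eqref{2.6},
\[
\int u\,\overline{Pv}\,d\mu=\int\wh\vp\;\overline{P(\chi v)}\,w\,d\mu=(\vp,If)_H=0.
\]
So (ii) holds as well, and $u=0$ by Lemma \ref{L3.3}. As $\chi$ is arbitrary, $\wh\vp=0$ almost everywhere, and $\vp=0$ by Proposition \ref{P2.1}.
\end{proof}

\section{Proof of Lemma \ref{L3.3}}

The group $G=(0,\infty)\times O(n)$ acts on $M$ by
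\[
g(y,\xi)=(\lambda Qy,Q\xi),\qquad g=(\lambda,Q).
\]
The action is transitive, since $O(n)$ is transitive on orthonormal pairs of vectors. The map $g$ multiplies $\mu$-volumes by $\lambda^{n-1}$. We write $dg=\lambda^{-1}d\lambda\,dQ$ for the Haar measure of $G$, which is invariant on both sides.

\begin{lemma}\label{L4.1}
If $u$ satisfies {\rm(i)} and {\rm(ii)}, then so does $u\circ g$ for every $g\in G$.
\end{lemma}

\begin{proof}
For $b\in\Rb^n$, the value of the vector field $b^j\Xi_j$ at $(y,\xi)$ is
\[
\big(-\langle b,y\rangle\xi,\ b-\langle b,\xi\rangle\xi\big)\in\Rb^n\times\Rb^n .
\]
The differential of $g$ maps it to the value of $(Qb)^j\Xi_j$ at $(\lambda Qy,Q\xi)$. Letting $b$ run through an orthonormal basis, we find that $\Delta_\xi(v\circ g)=(\Delta_\xi v)\circ g$, and so $P$ commutes with the action. Taking $b=Ay$ instead, and using $\langle b,\xi\rangle=\langle Qb,Q\xi\rangle$, we find that
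\[
L_k(A)(v\circ g)=\big(L_k(\lambda^{-1}QAQ^{-1})v\big)\circ g .
\]
This identity between differential operators is also valid on distributions, and the matrix $\lambda^{-1}QAQ^{-1}$ is skew-symmetric. Hence the action preserves condition (i) and the space $\Nc$. Finally, for $v\in\Nc$,
\[
\int(u\circ g)\,\overline{Pv}\,d\mu=\lambda^{1-n}\int u\,\overline{P(v\circ g^{-1})}\,d\mu=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3.3}]
We take $u$ to be a Borel function vanishing outside a compact subset of $M$. Let $z_0=(e_1,e_2)\in M$ and $U(g)=u(gz_0)$. Polar coordinates in $\xi^\perp$ and the uniqueness of the $O(n)$-invariant measure on orthonormal pairs give
\begin{equation}\label{4.1}
\int_M|u|\,d\mu=c\int_G|U(g)|\,\lambda^{n-1}\,dg
\end{equation}
with a constant $c>0$. Since $U$ has compact support, it is integrable on $G$.

For $a\in C_c^\infty(G)$, form the G\aa rding average
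\[
u_a(z)=\int_Ga(g)\,u(gz)\,dg\qquad(z\in M).
\]
By the invariance of $dg$,
\[
u_a(hz_0)=\int_Ga(gh^{-1})\,U(g)\,dg\qquad(h\in G),
\]
and the right-hand side is a smooth function of $h$ with compact support. By transitivity, $h\mapsto hz_0$ is a surjective submersion of $G$ onto $M$. Therefore $u_a\in C_c^\infty(M)$.

Each of (i) and (ii) is a family of conditions of the form $\int u\,\theta\,d\mu=0$ with $\theta\in C_c^\infty(M)$. For every $\theta$ in these families, Fubini's theorem and Lemma \ref{L4.1} give
\[
\int u_a\,\theta\,d\mu=\int_Ga(g)\Big(\int(u\circ g)\,\theta\,d\mu\Big)dg=0 .
\]
Thus $u_a$ satisfies (i) and (ii). By (i) it belongs to $\Nc$, so we may take $v=u_a$ in (ii). Together with \eqref{2.4}, this yields
\[
\int|u_a|^2\,d\mu\le\int u_a\,\overline{Pu_a}\,d\mu=0 .
\]
In particular, $\int_Ga\,U\,dg=u_a(z_0)=0$ for every $a\in C_c^\infty(G)$. Hence $U=0$ almost everywhere, and $u=0$ almost everywhere by \eqref{4.1}.
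\end{proof}

{\bf Remarks.} (1) The bound $t<(n-2)/2$ served only to give a meaning to \eqref{2.8}. For any $t>-n/2$, let $K$ be the space of $\vp\in H$ whose Fourier transform satisfies \eqref{3.1} on $M$ in the sense of distributions. It is closed by Proposition \ref{P2.1}, and the same proof shows that it is the range of \eqref{2.7}.

(2) The assumption $n\ge3$ entered only through the connectedness of $y^\perp\setminus\{0\}$ in Lemma \ref{L3.1}. For $n=2$, all the $V_y$ are homogeneous polynomials of degree $m$ exactly when $v(y,-\xi)=(-1)^mv(y,\xi)$. This condition is preserved by $G$, by averaging, and by multiplication by functions of $|y|$. With it in place of \eqref{3.1}, the proof shows that \eqref{2.7} maps onto $H^{(r,s+1/2)}_{t+1/2,\pi(m)}(T\Sb^1)$. Compare \cite{AKS}, where surjectivity is proved for all real $r$, with norms defined through Fourier series.

\end{document}
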